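\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Exact emergence of quantum dynamics for contact Anosov flows, without spectral gap}
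\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faure and Tsujii proved that the transfer operator of a contact Anosov flow is a quantum evolution operator, up to an exponentially small error and an unknown finite rank operator that depends on time. We remove this finite rank operator. For every contact Anosov flow, every coefficient bundle and every $\Lambda>0$, we construct a single generator $\hat H$, on a Hardy space with values in a finite rank bundle, such that the transfer operator equals $Ae^{t\hat H}B+O(e^{-\Lambda t})$ for all $t\ge0$. No gap between the bands of the Ruelle spectrum is assumed. The bundle is that of Faure and Tsujii plus a damped trivial summand, which is coupled to it by an operator of negative order. For isolated bands this summand is not needed, and we deduce the Weyl law with remainder $O(\omega^d)$ in dimension $2d+1$, with two-term asymptotics for bands of rank one.
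\end{abstract}

\section{Introduction}

\subsection{Broad mathematical context}

The correlations of a contact Anosov flow converge exponentially fast to equilibrium \cite{Li}. Faure and Tsujii \cite{FT24} asked for a description of what remains, up to an error $e^{-\Lambda t}$ with $\Lambda$ arbitrarily large. They showed that it is given by a quantum dynamics, modulo a finite rank operator. That operator contains all frequencies below a threshold which grows with $t$. Their theorem therefore does not describe the correlation of two fixed observables as $t\to\infty$.

The usual remedy is a spectral projector, which requires a gap between two bands of the Ruelle spectrum. There may be no gap at all. There are only finitely many as soon as the extreme contraction rates of the flow differ. In this paper we obtain a description by one fixed group, valid for all times and to any exponential order, without using a gap.

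\subsubsection*{Related papers}
\begin{itemize}
\item We start from \cite{FT24}, which also proves the band structure and the Weyl law for isolated bands. We work in the anisotropic spaces of \cite{FT23}. An exact quantum operator for the isolated outer band of a prequantum map appears in \cite{FT15}. For hyperbolic manifolds see \cite{DFG}.
\item The closest result is due to Faure \cite{Fa}. For an Anosov \emph{geodesic} flow acting on functions, whose \emph{first band is isolated}, he realizes this band by a damped wave generator on the base manifold, with a remainder of negative order. He also proves uniqueness and a trace formula, which we do not address. Theorem \ref{thm:band} below is an analogue of his realization for all contact Anosov flows, all bundles and all isolated bands. Theorem \ref{thm:main} needs no isolated band.
\item The upper bound $O(\omega^d)$ for the number of resonances in a unit window is due to Datchev, Dyatlov and Zworski \cite{DDZ}. Dyatlov \cite{Dy} proves a Weyl law under pinching for $r$-normally hyperbolic trapping. Our counting argument follows the comparison principle of Markus and Matsaev \cite{MM} and the averaging method of Sj\"ostrand \cite{Sj}.
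\item The use of Gramians and Riccati equations to reduce an unstable linear system comes from control theory, see \cite{JS}. Here the reduced system is infinite dimensional, and its size has to be bounded in each frequency window.
\end{itemize}

\subsection{Model considered in this paper}

Let $X$ be a smooth contact Anosov vector field on a closed connected manifold $M$ of dimension $2d+1$, with contact form $\mathcal A$, flow $\phi^t$ and volume $dm=\frac1{d!}\mathcal A\wedge(d\mathcal A)^d$. Let $X_F$ be a derivation over $X$ on a smooth Hermitian bundle $F$. We write $\cH=\cH_W(M;F)$ for the anisotropic Sobolev space of \cite{FT23,FT24}, recalled in Section \ref{sec:decay}. On it $e^{tX_F}$ is a strongly continuous group. If the order of the weight $W$ is large, the spectrum of $X_F$ in a given right half-plane is discrete and consists of the Ruelle resonances.

The flow acts on half-densities on the stable spaces by
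\begin{equation}\label{eq:classical}
(e^{tX_\cF}v)(m)(x)=\big|\det d\phi^t|_{E_s(m)}\big|^{1/2}\,v(\phi^tm)(d\phi^tx),\qquad x\in E_s(m).
\end{equation}
We keep this notation after tensoring with $F$. The action preserves the bundles
\[
\cF_k=|\det E_s|^{-1/2}\otimes\mathrm{Pol}_k(E_s)\otimes F,\qquad \cF_{[k_1,k_2]}=\bigoplus_{k_1\le k\le k_2}\cF_k .
\]
The edges of the $k$-th band are
\[
\gamma_k^\pm=\lim_{t\to\pm\infty}\tfrac1t\log\|e^{tX_\cF}\|_{L^\infty(M;\cF_k)} .
\]
They decrease to $-\infty$ as $k\to\infty$.

\subsection{Main result: exact emergence of a quantum dynamics}

The main theorem of \cite[\S1.3]{FT24} states that
\begin{equation}\label{eq:FT}
\|e^{tX_F}-Q_t-R_t\|_\cH\le Ce^{t(\gamma_{K+1}^++\epsilon)} .
\end{equation}
Here $Q_t$ is a quantization of $e^{tX_\cF}$ on $\cF_{[0,K]}$, with cutoffs depending on $t$, and $R_t$ has finite but uncontrolled rank.

We use the Toeplitz quantization \cite{BG} of the symplectic cone $\Sigma=\mathbb R^*\mathcal A$, described in Section \ref{sec:quant}. It attaches to a bundle $\mathcal G$ a Hardy space $\cQ(\mathcal G)$ and a self-adjoint operator $P$ that quantizes the frequency $\omega$. The quantization of $X_\cF$ on $\cF_{[k_1,k_2]}$ is an explicit operator $H_{[k_1,k_2]}$, defined in \eqref{eq:Hk}. It is the sum of $iP$ and a Toeplitz operator with H\"older symbol. We write $\jb s=(1+s^2)^{1/2}$.

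\begin{thm}[\textbf{Exact emergence of quantum dynamics}]\label{thm:main}
Let $K\in\mathbb N$ and let the order of $W$ be large enough. For every $\epsilon>0$ there exist $\ell\in\mathbb N$, an operator
\begin{equation}\label{eq:Hhat}
\hat H=\begin{pmatrix}H_{[0,K]}&0\\0&iP+\gamma_{K+1}^++v\end{pmatrix}+\cK
\qquad\text{on}\quad\hat\cQ=\cQ(\cF_{[0,K]})\oplus\cQ(\mathbb C^\ell),
\end{equation}
and bounded operators $A:\hat\cQ\to\cH$ and $B:\cH\to\hat\cQ$, such that
\begin{equation}\label{eq:main}
\big\|e^{tX_F}-Ae^{t\hat H}B\big\|_\cH\le Ce^{t(\gamma_{K+1}^++\epsilon)}\qquad\text{for all }t\ge0 .
\end{equation}
Moreover:
\begin{enumerate}
\item $\cK\jb P^\kappa$ is bounded for some $\kappa>0$. The operator $v$ is diagonal in an orthonormal eigenbasis of $P$, and $\|v\|\le\epsilon$.
\item If $\Pi$ is the projector on $\cQ(\cF_{[0,K]})$, then $A(1-\Pi)$, $(1-\Pi)B$ and $BA-\Pi$ are compact.
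\item In $\re z>\gamma_{K+1}^++\epsilon$, the eigenvalues of $\hat H$ are exactly the Ruelle resonances of $X_F$, with their algebraic multiplicities.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:proofmain}.

\subsubsection*{Comments about the result}
\begin{itemize}
\item The operators $A$, $B$ and $\hat H$ do not depend on $t$. Since $\gamma_{K+1}^+\to-\infty$, any exponential rate is reached.
\item Expanding $e^{t\hat H}$ by Duhamel's formula gives an estimate of the form \eqref{eq:FT}, with $Q_t=A\Pi e^{tH_{[0,K]}}\Pi B$ and $\operatorname{rank}R_t\le Ce^{Ct}$. The whole family $R_t$ is thus accounted for by one operator $\cK$ of negative order. We do not claim that $\cK$ is a Toeplitz operator.
\item The summand $\cQ(\mathbb C^\ell)$ replaces the infinitely many bands $k>K$. By itself it decays at the rate of the error term. The point is that $\ell$ is finite. We do not know whether this summand can be omitted when the bands overlap, and we obtain no lower bound on the number of resonances in that case.
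\end{itemize}

\subsection{Sketch of proof}
\begin{enumerate}
\item We split $\cH$ into a copy of $\cQ(\cF_{[0,K]})$ and a strongly damped complement, which we call the reservoir. They are coupled by operators of negative order. Without a gap, this coupling cannot be removed by perturbation theory.
\item A state of the reservoir matters only if it can be produced by amplification in the first summand. These states are detected by a Gramian. A trace identity shows that there are only $O(\omega^d)$ of them in a unit frequency window, uniformly in time. No resolvent bound is used.
\item We compress the reservoir to a subspace of density $O(\omega^d)$. On this subspace and the first summand, the growing part of every trajectory is recorded exactly. Doing this once for the system and once for an adjoint system gives \eqref{eq:main}.
\end{enumerate}

\subsection{Consequences and other results}

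We say that the bands $k_1,\dots,k_2$ are \emph{isolated} if there are real numbers $x_\pm$ with
\[
\gamma_{k_2+1}^+<x_-<\gamma_{k_2}^-,\qquad \gamma_{k_1}^+<x_+<\gamma_{k_1-1}^-\qquad(\gamma_{-1}^-:=+\infty).
\]
We choose $x_\pm$ so that no resonance has real part $x_\pm$. By the ring spectrum theorem of \cite{FT24}, $e^{X_F}$ then has a spectral projector $\Pi_*$ for the annulus $e^{x_-}<|z|<e^{x_+}$.

\begin{thm}[\textbf{Exact quantization of isolated bands}]\label{thm:band}
If the bands $k_1,\dots,k_2$ are isolated, the restriction of $X_F$ to $\Ran\Pi_*$ is conjugate, by a bounded isomorphism, to $H_{[k_1,k_2]}+\cK$, where $\cK\jb P^\kappa$ is bounded for some $\kappa>0$. This operator acts on $\cQ(\cF_{[k_1,k_2]})$ with finitely many eigenvectors of $P$ removed or added.
\end{thm}

\begin{thm}[\textbf{Weyl law with remainder}]\label{thm:weyl}
Suppose that the bands $k_1,\dots,k_2$ are isolated. Let $z_j$ be the resonances with $x_-<\re z_j<x_+$, and let $N(\omega)=\#\{j:0\le\im z_j\le\omega\}$. Then, as $\omega\to+\infty$,
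\begin{equation}\label{eq:weyl}
N(\omega)=\frac{\operatorname{rank}(\cF_{[k_1,k_2]})\,\mathrm{Vol}(M)}{(2\pi)^{d+1}}\,\frac{\omega^{d+1}}{d+1}+O(\omega^d).
\end{equation}
If $\cF_{[k_1,k_2]}$ has rank one, the remainder is $c\,\omega^d+o(\omega^d)$ for a constant $c$. In that case $\omega^{-d}\sum_j\delta_{z_j-i\omega}$ converges vaguely to $(2\pi)^{-d-1}\mathrm{Vol}(M)$ times the length measure on the line $\re z=\check\gamma$. Here $\check\gamma$ is the Lyapunov exponent of this line bundle for the measure $dm$.
\end{thm}

The Weyl law of \cite{FT24} concerns windows whose length tends to infinity, and gives the remainder $o(\omega^{d+1})$ in \eqref{eq:weyl}. For the first band of a geodesic flow, \eqref{eq:weyl} can also be deduced from \cite{Fa} and \cite{MM}. When $F$ is a line bundle, the rank one case covers the first band in any dimension and every band in dimension three.

\subsection{Organization of the paper}

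Section \ref{sec:quant} sets up the quantization and states the classical results that we use. Section \ref{sec:micro} puts $X_F$ in block form. Section \ref{sec:res} contains the reduction of the reservoir, which is the main step and uses only Section \ref{sec:reg}. Sections \ref{sec:proofmain}--\ref{sec:proofweyl} prove the three theorems.

\section{Toeplitz quantization on $\Sigma$}\label{sec:quant}

Adjoints are denoted by $\dagger$. For operators on sections over $M$ they always refer to the $L^2$ product. The essential norm is $\|\cdot\|_{\rm ess}$. The exponent $\kappa>0$ may decrease finitely many times.

\subsection{Regular operators and Weyl spaces}\label{sec:reg}

\begin{defn}
Let $G_1,G_2$ generate strongly continuous groups on two Hilbert spaces. A bounded operator $a$ from the first to the second is \emph{regular} if $t\mapsto e^{tG_2}ae^{-tG_1}$ is $C^\infty$ in norm. We write $\partial a=G_2a-aG_1$ for the derivative at $0$.

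A regular operator $a$ has \emph{negative order} if, for some $\kappa>0$, one of $a\jb{D_1}^\kappa$ and $\jb{D_2}^\kappa a$ is bounded. Here the $D_j$ that is used is a given self-adjoint operator with $G_j-iD_j$ regular.
\end{defn}

Regular operators are stable under products, inverses and holomorphic functional calculus. The class does not change when regular operators are added to $G_1,G_2$.

Write $\one_n(D)=\one_{[n,n+1)}(D)$. When both $D_1$ and $D_2$ are given, regularity is equivalent to
\begin{equation}\label{eq:blocks}
\|\one_n(D_2)\,a\,\one_{n'}(D_1)\|\le C_N\jb{n-n'}^{-N}\qquad\text{for all }N .
\end{equation}
Hence $a^\dagger$ and $\jb{D_2}^sa\jb{D_1}^{-s}$ are regular. If $a$ has negative order, then $\jb{D_2}^sa\jb{D_1}^{s'}$ is regular for $s+s'<\kappa$. So in this case the side on which one gains does not matter, and the operators of negative order form an ideal.

\begin{defn}
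A \emph{Weyl space} is a Hilbert space with a self-adjoint operator $P$ such that $\operatorname{rank}\one_n(P)\le C\jb n^d$ for all $n\in\mathbb Z$.
\end{defn}

This property is stable under bounded self-adjoint perturbations of $P$. An operator of negative order from or to a Weyl space is compact.

\subsection{Hermite operators}

Let $\hat M=M\times\{\pm\}$ be the set of rays of $\Sigma$. At $(m,\pm)$, consider the irreducible unitary representation of the Heisenberg algebra $\ker\mathcal A_m\oplus\mathbb RX$ in which $X$ acts by $\pm i$. The principal symbol of an operator of the Heisenberg calculus is a field of operators on these representation spaces. We use the following standard facts \cite{BGr,Bo,BG,EM}.

\begin{itemize}
\item[(H1)] Vector fields in $\ker\mathcal A$ have order $1$, and $X$ has order $2$. Principal symbols respect products and adjoints. An operator of order $0$ is bounded on each Sobolev space $H^s$. Its essential norm on $L^2$ is the supremum of the norm of its symbol.
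\item[(H2)] The Hermite operators form an ideal. Those of order $j$ map $H^s$ to $H^{s-j/2}$. Their principal symbols are the smooth fields of operators with kernel in the Schwartz class, and there is a continuous linear quantization of such symbols.
\item[(H3)] Conjugation by the flow, and hence the commutator with its generator, preserves the order and the Hermite ideal. Symbols are transported by $d\phi^t$.
\item[(H4)] There are Szeg\H o projectors $S_\pm$ on $L^2(M)$ in the sense of \cite{BG}. They are Hermite operators of order $0$. The symbol of $S_\pm$ vanishes on $M\times\{\mp\}$. On $M\times\{\pm\}$ it is the projector on the vacuum $\varphi$ of a compatible complex structure on $\ker\mathcal A$.
\item[(H5)] This complex structure identifies the representation spaces, tensored with $F$, with a smooth Fock bundle $\cE=\bigoplus_{n\ge0}\cE_n$ over $\hat M$. Let $\Delta$ be $1$ plus the associated nonnegative sub-Laplacian on $F$. Its symbol is $2n+d$ on $\cE_n$. Its inverse has order $-2$ and maps $H^s$ to $H^{s+1}$.
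\end{itemize}
The remainders in this calculus depend continuously on the symbols.

The same representation can be realized on half-densities on $E_s(m)$, with $E_s$ acting by derivations and $E_u$ by multiplications. In this model the transport in (H3) is conjugation by \eqref{eq:classical}. The unit vector $\varphi$ is a complex Gaussian, and we fix the unitary equivalence of the two models by $\varphi(0)>0$. Then $\cE_{\le n}=\varphi\cdot\mathrm{Pol}_{\le n}(E_s)\otimes F$, and the elements of $\cF_k$ are tempered distributions in the same model.

A function or bundle map on $\hat M$ is called \emph{admissible} if it is a smooth function of $(m,\pm,E_s(m))$. Admissible functions are H\"older continuous. They are stable under $X$, because $E_s$ is invariant. Define a real admissible function $\theta$ and a group $\Phi^t$ by
\[
i\theta=\langle\varphi,X_\cF\varphi\rangle,\qquad \Phi^t=e^{t(X_\cF-i\theta)} .
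\]
The function $\theta$ plays the role of a metaplectic correction. It only changes \eqref{eq:classical} by a phase.

\subsection{Toeplitz operators and the generators $H_k$}

Let $S=S_+\oplus S_-$ on $L^2(\hat M)$, let $\cQ=\Ran S$, and let $iP=SXS$. By \cite{BG}, $P$ is a self-adjoint elliptic Toeplitz operator of order one, and $(\cQ,P)$ is a Weyl space. The powers of $\jb P$ define the Sobolev norms on $\cQ$. We set $\cQ(\mathbb C^n)=\cQ^n$.

If $\mathsf a$ is the operator $u\mapsto a\cdot(u\circ\phi^t)$, with $a$ a continuous matrix function, put
\[
\Op(\mathsf a)=SaS\,e^{itP},\qquad\text{so that}\quad\|\Op(\mathsf a)\|\le\sup|a| .
\]
For families depending on time, $r_t\equiv0$ means that
\[
\|r_t\jb P^\kappa\|+\|\jb P^\kappa r_t\|\le Ce^{C|t|}
\]
for some $\kappa>0$. When several times occur, $|t|$ is the sum of their moduli. For symbols with H\"older norms $O(e^{C|t|})$ we have
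\begin{equation}\label{eq:calculus}
\Op(\mathsf a)\Op(\mathsf b)\equiv\Op(\mathsf a\mathsf b),\qquad [iP,\Op(a)]\equiv\Op(Xa),
\end{equation}
where $a$ is admissible in the second formula.

Indeed, for smooth $a$ the operator $[S,a]$ gains half a derivative by (H2). Since $S[X,S]S=0$, the error in the second formula is $S[X,S][a,S]S+S[S,a][X,S]S$. Integrating it gives $e^{itP}\Op(a)e^{-itP}\equiv\Op(a\circ\phi^t)$. These three errors are linear in $a$ and are also bounded on $L^2$ by $C\sup|a|$. By interpolation, they gain a positive power of $\jb P$ when $a$ is H\"older. Finally, H\"older multipliers are bounded on $H^{\pm\kappa}$ for small $\kappa$, so such relations can be multiplied.

By projecting $E_s$ on a nearby smooth bundle, we obtain an admissible isomorphism of $\cF_k$ with the range of a smooth field of orthogonal projectors $e$ on some $\mathbb C^n$. Then $X_\cF-i\theta=eX+V$, with $V=eVe$ admissible. The projector $\Pi_e=\one_{(1/2,\infty)}(\Op(e))$ differs from $\Op(e)$ by a Toeplitz operator of order $-1$. We define
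\begin{equation}\label{eq:Hk}
\cQ(\cF_k)=\Pi_e\cQ^n,\qquad H_k=\Pi_e\big(iP+\Op(V)\big)\Pi_e .
\end{equation}
For $\cF_{[k_1,k_2]}$ we take direct sums. From now on the projectors $\Pi_e$ are omitted, and $\Pi_eP\Pi_e$ is again denoted by $P$.

By (H3), $S$ and admissible functions are regular for $X$ on $L^2$. Hence $\Pi_e$ and $H_k-iP$ are regular, and $\cQ(\cF_k)$ is a Weyl space. By \eqref{eq:calculus}, $\frac d{dt}\Op(\Phi^t|_{\cF_k})\equiv H_k\Op(\Phi^t|_{\cF_k})$. Duhamel's formula then gives
\begin{equation}\label{eq:egorov}
e^{tH_k}\equiv\Op(\Phi^t|_{\cF_k}).
\end{equation}

We also need the trace formula of \cite[\S\S12--13]{BG}. If $Q$ is a Toeplitz operator of order $0$, then $\Tr(Qe^{itP})$ has a classical singularity at $t=0$, with the Weyl leading term. The other singularities are at the periods of the flow. Since closed orbits are nondegenerate, each of them contributes $O(1)$ to the Fourier transform. This applies on $\cQ(\cF_k)$ as well, because there $e^{itP}$ is the scalar group multiplied by a smooth family of matrix Toeplitz operators. With the Tauberian argument of \cite{DG}, one obtains on $\cQ(\mathcal G)$, as $\omega\to+\infty$,
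\begin{align}
\Tr\big(\Op(a)\,\psi(P-\omega)\big)&=\frac{\operatorname{rank}\mathcal G}{(2\pi)^{d+1}}\,\omega^d\int_{M\times\{+\}}a\,dm\int_{\mathbb R}\psi+o(\omega^d),\label{eq:local}\\
\operatorname{rank}\one_{[0,\omega]}(P)&=\frac{\operatorname{rank}\mathcal G\;\mathrm{Vol}(M)}{(2\pi)^{d+1}}\frac{\omega^{d+1}}{d+1}+c_{\mathcal G}\,\omega^d+o(\omega^d).\label{eq:twoterm}
\end{align}
Here $a$ is a continuous function and $\psi$ is a Schwartz function. The analogous formulas hold for negative frequencies.

\subsection{Matrix elements of the transfer operator}

Let $\be:\mathbb C^N\to\cE_{\le n}$ be a smooth bundle map. A \emph{quantization of $\be$} is an operator $I:\cQ^N\to L^2(M;F)$ obtained by restricting a Hermite operator of order $0$ with symbol $\be\otimes\langle\varphi|$.

\begin{lem}\label{lem:matrix}
We have $I^\dagger e^{tX_F}I\equiv\Op(\be^\dagger\Phi^t\be)$.
\end{lem}

\begin{proof}
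For a smooth section $u$ of $\cE$ with Schwartz values, let $I(u)$ be the quantization (H2) of $|u\rangle\langle\varphi|$, composed on the right with $S$. The operator $X_FI(u)-I(u)iP=(X_FI(u)-I(u)X)S$ is Hermite of order $0$. By (H3) its symbol is
\[
\big(|X_\cF u\rangle\langle\varphi|+|u\rangle\langle X_\cF\varphi|\big)\,|\varphi\rangle\langle\varphi|=|(X_\cF-i\theta)u\rangle\langle\varphi| .
\]
In particular $\Phi^t$ is smooth in the Fock model. It is a metaplectic cocycle over $d\phi^t$, up to a phase and the transport in $F$. So each seminorm of $\Phi^tu$ is $O(e^{C|t|})$.

It follows that the derivative in $s$ of $e^{(t-s)X_F}I(\Phi^su)e^{isP}$ gains half a derivative, with norm $O(e^{C|t|})$ for $s$ between $0$ and $t$. Integrating and multiplying by $I(u')^\dagger$, we get
\[
I(u')^\dagger e^{tX_F}I(u)\equiv I(u')^\dagger I(\Phi^tu)e^{itP}\equiv S\langle u',\Phi^tu\rangle Se^{itP}.
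\]
Apply this to the columns of $\be$. Lower order terms in $I$ do not affect the relation.
\end{proof}

\section{Micro-local analysis of $e^{tX_F}$ near $\Sigma$}\label{sec:micro}

\subsection{Decay outside finitely many Fock levels}\label{sec:decay}

We recall what is needed from \cite[\S\S4--5]{FT23}; see also \cite[\S4.2]{FT24}. The norm of $\cH$ is $\|W\cT u\|_{L^2(T^*M)}$, where $\cT u(\rho)=\langle\psi_\rho,u\rangle$ and $\cT^\dagger\cT=1$. In flow box coordinates $y=(x,z)$, with $\rho=(y,\eta)$, the wave packets have the form
\begin{equation}\label{eq:packet}
\psi_\rho(y')=\jb\eta^{d/2}e^{i\eta\cdot(y'-y)}f_\rho\big(\jb\eta^{1/2}(x'-x),z'-z\big),
\end{equation}
with $f_\rho$ bounded in the Schwartz space. Any family $\psi'_\rho$ of this form defines a transform $\cT'$, and Schur's test gives $\|\jb\eta^s\cT'u\|\le C\|u\|_{H^s}$.

Let $\zeta(\rho)=\jb\eta^{-1/2}\big|\rho|_{\ker\mathcal A}\big|$. The weight of order $R$ satisfies $W^{\pm1}\le C\jb\zeta^R$. By \cite[Theorem 5.13]{FT23}, for any $\Lambda>0$ and any large enough $R$ there is $C$ with the following property. For each $t\ge0$ there is a characteristic function $\chi$ of a set on which $\zeta$ is bounded, such that
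\begin{equation}\label{eq:decay}
\|e^{tX_F}(1-\cT^\dagger\chi\cT)\|_\cH+\|(1-\cT^\dagger\chi\cT)e^{tX_F}\|_\cH\le Ce^{-(\Lambda+1)t}.
\end{equation}

\begin{lem}\label{lem:LY}
Let $\Lambda>0$ and let $R$ be as above. There is $t_0>0$ such that the following holds for all large $n$. There are a smooth map $\be:\mathbb C^N\to\cE_{\le n}$, with $\be\be^\dagger$ the projector on $\cE_{\le n}$, and a quantization $I$ of $\be$, such that $I:\cQ^N\to\cH$ and $I^\dagger:\cH\to\cQ^N$ are bounded and
\[
U:=e^{t_0X_F}=U_1+a_1I^\dagger=U_2+Ia_2,\qquad\|U_1\|,\|U_2\|\le e^{-\Lambda t_0},
\]
with $a_1,a_2$ bounded.
\end{lem}

\begin{proof}
Put $|u|_s=\|\jb\zeta^s\cT u\|$. If an operator $Y$ is bounded, or compact, for the target norm $|\cdot|_R$, then $Y$ has the same property with target $\cH$, and so has $Y^\dagger$ with source $\cH$.

In a flow box, $\mathcal A=dz+\sum\mathcal A_i(x)dx_i$, and the fields $Z_i=\partial_{x_i}-\mathcal A_i\partial_z$ span $\ker\mathcal A$. Differentiating \eqref{eq:packet} gives
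\begin{equation}\label{eq:diff}
Z_i\psi_\rho=i\rho(Z_i)\psi_\rho+\jb\eta^{1/2}\psi'_\rho,\qquad X_F\psi_\rho=i\rho(X)\psi_\rho+\psi''_\rho .
\end{equation}
Here and below, primes denote other families of the form \eqref{eq:packet}. Iterating the first identity gives, for $s\in\mathbb N$,
\[
|u|_s\le C\sum_{j\le s}\sum_{i_1,\dots,i_j}\|Z_{i_1}\cdots Z_{i_j}u\|_{H^{-j/2}} .
\]
Hence Hermite operators of order $0$ are bounded from $L^2$ to every norm $|\cdot|_s$, by (H2). The same holds for $\cT^\dagger\chi$, by \eqref{eq:diff}.

On the support of $\chi$ we have $\jb{\rho(X)}\asymp\jb\eta$. There, \eqref{eq:diff} gives $\Delta^j\psi_\rho=X_F^j\psi'_\rho+\jb\eta^{j-1}\psi''_\rho$ for every $j$. By (H5), as operators into $L^2(M;F)$,
\begin{equation}\label{eq:factor}
\cT^\dagger\chi=\Delta^{-j}X_F^j\circ(\text{bounded})+\text{compact}.
\end{equation}

As columns of $\be$, take the local Hermite bases of $\cE_{\le n}$, multiplied by a fixed quadratic partition of unity. Their number and each of their seminorms grow polynomially in $n$. Let $I$ be given by (H2), and put $Y_n=(1-II^\dagger)\cT^\dagger\chi$. For the target norm $|\cdot|_{2R}$, the norm of $Y_n$ is $O(n^{C_R})$. For the target norm $|\cdot|_0$, its essential norm is $O(n^{-j})$ for every $j$, by \eqref{eq:factor}, (H1) and (H5). Apply $|u|_R^2\le|u|_0|u|_{2R}$ to the images of weakly null sequences. This shows that the essential norm of $Y_n$ for $|\cdot|_R$ tends to $0$.

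Consequently $(1-II^\dagger)\cT^\dagger\chi\cT=Y_n\chi\cT$ and $\cT^\dagger\chi\cT(1-II^\dagger)=\cT^\dagger\chi Y_n^\dagger$ have essential norms on $\cH$ tending to $0$. Choose $t_0$ with $Ce^{-t_0}\le1/3$ in \eqref{eq:decay}, then $\chi$, then $n$. We get the two decompositions of $U$ up to finite rank terms.

By density, these terms can be chosen with smooth kernels. They factor through $I^\dagger$ and $I$ once we add to $I$ finitely many smoothing columns of rank one. The corresponding columns of $\be$ are zero.
\end{proof}

Iterating the two decompositions gives
\begin{equation}\label{eq:iterate}
U^l=U_1^l+\sum_{j<l}U_1^ja_1\,I^\dagger U^{l-1-j}=U_2^l+\sum_{j<l}U^{l-1-j}I\,a_2U_2^j .
\end{equation}
So decay of the matrix elements of Lemma \ref{lem:matrix} implies decay in $\cH$.

\subsection{Intertwining operators}

Fix $K$, and write $\mathcal G=\cF_{[0,K]}$ and $H=H_{[0,K]}$.

\begin{prop}\label{prop:inter}
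If $R$ is large enough, there are operators $A_*:\cQ(\mathcal G)\to\cH$ and $B_*:\cH\to\cQ(\mathcal G)$, regular for the generators $H$ and $X_F$, with the following properties. The operators $\partial A_*$ and $\partial B_*$ have negative order, $B_*A_*-1$ is compact, and for every $\epsilon>0$,
\begin{equation}\label{eq:ess}
\|e^{tX_F}(1-A_*B_*)\|_{\rm ess}\le C_\epsilon e^{t(\gamma_{K+1}^++\epsilon)},\qquad t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of parameters.} Choose $\Lambda_1>|\gamma_{K+1}^+|$ such that $e^{-tH}$ and $\Phi^{-t}|_{\mathcal G}$ are $O(e^{(\Lambda_1-1)t})$ for $t\ge0$. Choose $K'\ge K$ with $\gamma_{K'+1}^+<-\Lambda_1$. Apply Lemma \ref{lem:LY} with $\Lambda=\Lambda_1+1$ and $n\ge K'$.

The norm of the action of a linear map on $\mathrm{Pol}_k$ is comparable to the $k$-th power of its norm. Hence \eqref{eq:classical} gives, for $t\ge0$,
\begin{equation}\label{eq:taylor}
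|u(m)(x)|\le|x|^k\ \text{ for all }m,x\quad\Longrightarrow\quad|(\Phi^tu)(m)(x)|\le C_\epsilon e^{t(\gamma_k^++\epsilon)}|x|^k .
\end{equation}

Let $T_{[0,k]}$ denote the Taylor polynomial of degree $k$ at $x=0$. We define two admissible bundle maps. The first is $\iota:\mathcal G\to\cE_{\le K'}$, $\iota u=\varphi\,T_{[0,K']}(u/\varphi)$. It satisfies $\iota u-u=O(|x|^{K'+1})$.

For the second, note that the pairing of $\cE_{\le K'}$ with $\cF_{[0,K']}$ is nondegenerate, since the Fourier transforms of the elements of $\cE_{\le K'}$ realize all $K'$-jets at $0$. So there is a map $\iota'$ from tempered distributions to $\mathcal G$, which factors through the projector on $\cE_{\le K'}$ and equals $T_{[0,K]}$ on $\cF_{[0,K']}$.

Put
\[
A_t=e^{tX_F}\,I\,\Op(\be^\dagger\iota)\,e^{-tH},\qquad B_t=e^{-tH}\,\Op(\iota'\be)\,I^\dagger e^{tX_F}.
\]

\emph{Construction of $A_*$.} Let $t\ge0$ and $0\le s\le1$. By Lemma \ref{lem:matrix}, \eqref{eq:calculus} and \eqref{eq:egorov},
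\[
I^\dagger e^{tX_F}(A_s-A_0)\equiv\Op\big(\be^\dagger\Phi^t(\Phi^s\iota\Phi^{-s}-\iota)\big).
\]
The map $\Phi^s\iota\Phi^{-s}-\iota$ takes values that are $O(|x|^{K'+1})$. So the right side is $O(e^{-\Lambda_1t})$ by \eqref{eq:taylor}. We have $A_{t+s}-A_t=e^{tX_F}(A_s-A_0)e^{-tH}$, and the first formula in \eqref{eq:iterate} gives
\[
A_{t+s}-A_t=O(e^{-t})+O(e^{Ct})\jb P^{-\kappa}.
\]
For $L$ large, the series
\[
A'=A_0+\sum_{l\ge0}(A_{l+1}-A_l)\,\one_{\{|P|\ge e^{Ll}\}}
\]
therefore converges in norm, and
\begin{equation}\label{eq:limit}
A'-A_t=O(e^{-t})+O(e^{C't})\jb P^{-\kappa}\qquad(t\ge0).
\end{equation}

Consider $k(s)=e^{sX_F}A'e^{-sH}-A'$. For every $t\ge0$ it equals $e^{sX_F}(A'-A_t)e^{-sH}-(A'-A_{t+s})$, so it satisfies the bound \eqref{eq:limit} for every $t$. On the spectral subspace $2^j\le\jb P<2^{j+1}$, take $t$ to be a small multiple of $j$. Summing over $j$ shows that $k(s)\jb P^\kappa$ is bounded for a smaller $\kappa>0$, uniformly in $s\in[0,1]$.

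Take $\psi\in C_c^\infty(0,1)$ with integral $1$, and set
\[
A_*=\int\psi(s)\,e^{sX_F}A'e^{-sH}\,ds .
\]
This operator is regular, and $\partial A_*=-\int\psi'(s)k(s)\,ds$ has negative order. Also $\|A_*-A_t\|_{\rm ess}\to0$ as $t\to\infty$.

\emph{Construction of $B_*$.} In the same way,
\[
(B_s-B_0)e^{tX_F}I\equiv\Op\big((\Phi^{-s}\iota'\Phi^s-\iota')\Phi^t\be\big).
\]
The map $\Phi^{-s}\iota'\Phi^s-\iota'$ vanishes on $\cF_{[0,K']}$. So $\be$ can be replaced by $(1-T_{[0,K']})\be$, and the right side is $O(e^{-\Lambda_1t})$. We repeat the previous construction, using the second formula in \eqref{eq:iterate} and placing the functions of $P$ on the left. This gives a regular $B_*$, with $\partial B_*$ of negative order and $\|B_*-B_t\|_{\rm ess}\to0$.

\emph{The remaining properties.} We now compute modulo compact operators. Then $A_*$ and $B_*$ intertwine the two groups. The operators $I^\dagger A_t$ and $B_tI$ have symbols $\be^\dagger\Phi^t\iota\Phi^{-t}$ and $\Phi^{-t}\iota'\Phi^t\be$. These converge uniformly by \eqref{eq:taylor}, and in the limit
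\[
I^\dagger A_*=\Op(\be^\dagger|_{\mathcal G}),\qquad B_*I=\Op(T_{[0,K]}\be).
\]
The first identity gives $B_tA_*=e^{-tH}\Op(\iota'|_{\mathcal G})e^{tH}=1$, hence $B_*A_*=1$. The two together give
\[
I^\dagger e^{tX_F}(1-A_*B_*)I=\Op\big(\be^\dagger\Phi^t(1-T_{[0,K]})\be\big).
\]
By \eqref{eq:taylor} this is $O(e^{t(\gamma_{K+1}^++\epsilon)})$. The first formula in \eqref{eq:iterate} removes the factor $I^\dagger$ from this estimate. Since $A_*B_*$ commutes with $U$, the second formula then removes $I$. This proves \eqref{eq:ess}.
\end{proof}

\subsection{Block form of the generator}

\begin{cor}\label{cor:block}
Let $\gamma>\gamma_{K+1}^+$. There is an isomorphism $\cH\simeq\cQ_0\oplus\cR_0$ in which
\begin{equation}\label{eq:block}
X_F=\begin{pmatrix}H+k&c_0\\b_0&Y\end{pmatrix}.
\end{equation}
Here $\cQ_0$ is $\cQ(\mathcal G)$ with finitely many eigenvectors of $P$ removed or added. The operator $Y$ generates a group with $\|e^{tY}\|\le Ce^{\gamma t}$ for $t\ge0$. The operators $k,b_0,c_0$ are regular and of negative order. The inclusion of $\cQ_0$ and the projection on $\cQ_0$ are $A_*$ and $B_*$, modulo compact operators.
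\end{cor}

\begin{proof}
Let $\one_>=\one_{\{|P|>\lambda\}}$ and $\cQ'=\Ran\one_>$. Compressing $H$ to $\cQ'$ only removes a regular operator of finite rank, which has negative order. Put $A''=A_*|_{\cQ'}$. For large $\lambda$, the operator $\one_>B_*A''$ is invertible. Put $B''=(\one_>B_*A'')^{-1}\one_>B_*$. Then $B''A''=1$, and $\partial A''$, $\partial B''$ have negative order.

The projector $\Pi''=A''B''$ is regular. The block diagonal part of $X_F$ is therefore a regular perturbation of $X_F$, and generates a group. On $\cQ'\oplus\ker B''$ we obtain \eqref{eq:block}, with
\[
k=B''\partial A'',\qquad b_0=(1-\Pi'')\partial A'',\qquad c_0=-\partial B'' .
\]
These three operators are compact. By Duhamel's formula and \eqref{eq:ess}, the essential growth bound of $e^{tY}$ is at most $\gamma_{K+1}^+$. By \cite[Theorem V.3.1]{EN}, $Y$ has a finite dimensional spectral subspace on whose complement $\|e^{tY}\|\le Ce^{\gamma t}$. We move this subspace to the first summand, and let $P$ vanish on it.
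\end{proof}

\section{Reduction of a damped reservoir to a Weyl space}\label{sec:res}

\subsection{A regular dilation}

The following variant of the Lax--Phillips translation representation lets us assume that the reservoir is self-adjoint, up to a constant damping.

\begin{lem}\label{lem:dil}
Let $Y$ generate a group on $\cR_0$, and let $j$ be a bounded operator into $\cR_0$ with $\|e^{tY}j\|\le Ce^{\sigma t}$ for $t\ge0$. Let $\gamma>\sigma$. Then there are a self-adjoint operator $D$ on a Hilbert space, a bounded operator $\alpha$ and a regular operator $\beta$ such that
\[
e^{tY}j=\beta\,e^{t(iD+\gamma)}\alpha\qquad(t\ge0).
\]
If $j=1$, then $\alpha$ is regular too.
\end{lem}

\begin{proof}
We may assume $\gamma=0$. On $L^2(\mathbb R;\cR_0)$ let $(e^{itD}h)(s)=h(s+t)$. Take a smooth function $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Take $\psi\in C_c^\infty(0,1)$ with integral $1$. Put
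\[
(\alpha u)(s)=\vartheta(s)e^{sY}ju,\qquad \beta h=\int\psi(s)e^{-sY}h(s)\,ds .
\]
The identity is immediate. Conjugation by the groups translates $\psi$, and translates $\vartheta$ when $j=1$. This gives regularity.
\end{proof}

\subsection{Counting the amplified states}

In the rest of this section, $(\cQ,P)$ is an arbitrary Weyl space and $H-iP$ is regular. The operator $D$ is self-adjoint on a Hilbert space $\cR$, with no assumption on its spectrum. We consider
\begin{equation}\label{eq:G}
G=\begin{pmatrix}H&c\\b&iD+\gamma\end{pmatrix}\quad\text{on }\cQ\oplus\cR,\qquad b,c\text{ regular}.
\end{equation}
We write $\cD=P\oplus D$ and $\one_n=\one_n(\cD)$. The projector on $\cQ$ is $\Pi$.

\begin{lem}\label{lem:gram}
Suppose $\gamma=-\delta<0$. There is a regular operator $p$, with $0\le p\le1$, such that:
\begin{enumerate}
\item[(i)] $\|pe^{tG}\|\le1$ for all $t\ge0$;
\item[(ii)] $pG=G'p$, where $G'-i\cD$ is regular;
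\item[(iii)] $\Tr\big(\one_n(1-p)\one_n\big)\le C\jb n^d$ for all $n\in\mathbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=G-i\cD+\delta$. Its lower right block is zero, so
\begin{equation}\label{eq:w}
w=\Pi w+(1-\Pi)w\Pi .
\end{equation}
Hence $G+G^\dagger\le\mu\Pi$ for some $\mu>0$ depending only on $\|w\|$ and $\delta$. Define
\[
\Gamma_t=\mu\int_0^te^{sG}\Pi e^{sG^\dagger}ds,\qquad p_t=(1+\Gamma_t)^{-1}\quad(t\ge0).
\]
The operators $p_t$ decrease. Let $p$ be their strong limit.

\emph{Proof of (i).} We have $\frac d{ds}\|e^{sG^\dagger}x\|^2\le\mu\|\Pi e^{sG^\dagger}x\|^2$. Therefore $e^{tG}e^{tG^\dagger}\le1+\Gamma_t$, that is,
\begin{equation}\label{eq:pt}
\|p_t^{1/2}e^{tG}\|\le1 .
\end{equation}
Since $p^2\le p\le p_t$, this gives (i).

\emph{Regularity and proof of (ii).} Put $m(\tau)=e^{\tau G}e^{\tau G^\dagger}-1-\Gamma_\tau$ for $\tau\in\mathbb R$. This function vanishes at $0$. It is smooth in norm, because $e^{\tau G}e^{-i\tau\cD}$ is, and because $\Pi$ commutes with $\cD$. We have
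\[
e^{\tau G}(1+\Gamma_t)e^{\tau G^\dagger}=1+\Gamma_{t+\tau}+m(\tau).
\]
For small $|\tau|$, invert this identity and let $t\to\infty$. We get
\[
e^{-\tau G^\dagger}p\,e^{-\tau G}=(1+p\,m(\tau))^{-1}p .
\]
Both $G$ and $-G^\dagger$ are regular perturbations of $i\cD$, so $p$ is regular. Differentiating at $0$ gives (ii), with $G'=-G^\dagger+p\,m'(0)$.

\emph{Proof of (iii).} We bound $\Tr(\one_ng_t\one_n)$ uniformly in $t$, where $g_t=1-p_t=p_t\Gamma_t\ge0$.

Assume first that $\Pi$ has finite rank, so that $\Gamma_t$ and $g_t$ are trace class. Our constants will depend only on $\delta$, on the Weyl constant of $P$, and on the norms of finitely many of the $\partial^jw$. A change of variable in the definition of $\Gamma_t$ gives
\[
e^{\tau G}\Gamma_t-\Gamma_te^{-\tau G^\dagger}=e^{tG}k_\tau e^{tG^\dagger}-k_\tau,\qquad
k_\tau=\mu\int_0^\tau e^{sG}\Pi e^{-(\tau-s)G^\dagger}ds .
\]
Multiply by $p_t$ and take the trace:
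\begin{equation}\label{eq:trace}
\Tr\big(g_t(e^{\tau G}-e^{-\tau G^\dagger})\big)=\Tr\big((e^{tG^\dagger}p_te^{tG}-p_t)\,k_\tau\big).
\end{equation}
By \eqref{eq:pt}, the operator in front of $k_\tau$ has norm at most $1$, for every $t$. On the left side we use Duhamel's formula:
\[
e^{\tau G}-e^{-\tau G^\dagger}=-2\sinh(\delta\tau)e^{i\tau\cD}
+\int_0^\tau\Big(e^{sG}we^{(\tau-s)(i\cD-\delta)}+e^{-sG^\dagger}w^\dagger e^{(\tau-s)(i\cD+\delta)}\Big)ds .
\]

By \eqref{eq:w}, this integrand and that of $k_\tau$ are sums of terms $e^{sG_1}a_1\Pi a_2e^{(\tau-s)G_2}$, with $a_j$ and $G_j-i\cD$ regular. Each such term equals
\[
\big(e^{sG_1}a_1e^{-is\cD}\big)\;\Pi e^{i\tau\cD}\;\big(e^{-i(\tau-s)\cD}a_2e^{(\tau-s)G_2}\big),
\]
and the two outer factors are smooth in norm. Substitute $s=\sigma\tau$ with $\sigma\in[0,1]$, and expand $\Pi$ in an eigenbasis of $P$, with eigenvalues $\lambda_j$. Then \eqref{eq:trace} becomes
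\[
\frac{2\sinh(\delta\tau)}\tau\,\Tr(g_te^{i\tau\cD})=\sum_je^{i\tau\lambda_j}h_{j,t}(\tau),
\]
where the functions $h_{j,t}$ are bounded in $C^{d+2}([-1,1])$, uniformly in $j$ and $t$.

Choose a Schwartz function $\psi\ge\one_{[0,1]}$ whose Fourier transform is supported in $(-1,1)$. Multiply the last identity by $\hat\psi(\tau)e^{-in\tau}\tau/(2\sinh\delta\tau)$ and integrate by parts $d+2$ times. We obtain
\[
\Tr(\one_ng_t\one_n)\le\Tr\big(g_t\,\psi(\cD-n)\big)\le C\sum_j\jb{\lambda_j-n}^{-d-2}\le C\jb n^d .
\]

In the general case, replace $\Pi$ by $\Pi_l=\one_{[-l,l]}(P)$ and $w$ by $(1-\Pi+\Pi_l)w(1-\Pi+\Pi_l)$. This keeps the structure \eqref{eq:w}, with constants uniform in $l$. The corresponding operators $g_t$ converge strongly as $l\to\infty$. By Fatou's lemma the bound passes to the limit, first in $l$ and then in $t$.
\end{proof}

\subsection{A subspace of Weyl density}

\begin{lem}\label{lem:proj}
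In the setting of Lemma \ref{lem:gram}, there are a regular orthogonal projector $\pi$ on $\cR$ and regular operators $L_1,L_2$ such that $(\Ran\pi,\pi D\pi)$ is a Weyl space and
\begin{equation}\label{eq:slave}
(1-\pi)r=L_1q+L_2\,px\qquad\text{for all }x=(q,r)\in\cQ\oplus\cR .
\end{equation}
\end{lem}

\begin{proof}
Let $g=1-p$ and $a_n=(1-\Pi)\one_ng$. By (iii), $\Tr(a_na_n^\dagger)\le C\jb n^d$. For $\eta>0$, let $\pi_n$ be the spectral projector of $a_na_n^\dagger$ on $(\eta^2,\infty)$. Then $\pi_n\le(1-\Pi)\one_n$ and $\operatorname{rank}\pi_n\le C\eta^{-2}\jb n^d$. The projector $\pi'=\sum_n\pi_n$ is regular by \eqref{eq:blocks}, and $(\Ran\pi',\pi'D\pi')$ is a Weyl space.

Put $\Pi'=\Pi+\pi'$. By construction and by \eqref{eq:blocks},
\[
\|\one_n(1-\Pi')g\one_{n'}\|\le\min\big(\eta,\,C\jb{n-n'}^{-2}\big).
\]
So $\|(1-\Pi')g\|\le1/2$ for small $\eta$, by Schur's test. The operator $j=(1-(1-\Pi')g)^{-1}$ is then regular, and $\Pi'j=\Pi'$. From $x=\Pi'x+(1-\Pi')gx+(1-\Pi')px$ we get
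\[
x=j\Pi'x+j(1-\Pi')px .
\]
The component in $\cR$ of this identity reads $r=J\pi'r+L_1'q+L_2'px$. The coefficients are regular, and $J=(1-\Pi)j|_{\Ran\pi'}$ satisfies $\pi'J=1$.

Hence $J_0=J(J^\dagger J)^{-1/2}$ is a regular isometry with the same range as $J$. Put $\pi=J_0J_0^\dagger$. Since $J_0^\dagger DJ_0-\pi'D\pi'$ is bounded, $(\Ran\pi,\pi D\pi)$ is a Weyl space. Applying $1-\pi$ to the formula for $r$ gives \eqref{eq:slave}.
\end{proof}

\subsection{The reduced dynamics}

Below, $\Pi$ also denotes the map $(q,r)\mapsto(q,0)$ between any two spaces having $\cQ$ as first summand.

\begin{prop}\label{prop:reduce}
Let $G$ be as in \eqref{eq:G}, with $b,c$ of negative order, and let $\gamma'>\gamma$. There are a Weyl space $(\cR_1,D_1)$, a generator
\[
G_1=H\oplus(iD_1+\gamma)+(\text{negative order})\qquad\text{on }\cQ\oplus\cR_1,
\]
and an operator $a:\cQ\oplus\cR_1\to\cQ\oplus\cR$ with $a-\Pi$ compact, such that for $t\ge0$,
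\begin{equation}\label{eq:reduce}
e^{tG}=a\Big(e^{tG_1}\Pi+\int_0^te^{(t-s)G_1}c'\,e^{s(iD'+\gamma')}\alpha'\,ds\Big)+O(e^{\gamma't}).
\end{equation}
Here $D'$ is self-adjoint on an auxiliary space, $\alpha'$ is bounded, and $c'$ is regular of negative order. If $c=0$, then \eqref{eq:reduce} holds without the integral.
\end{prop}

\begin{proof}
Adding a constant to $G$, we may assume $\gamma=-\delta<0<\gamma'$. Let $h=\jb D^{2\kappa}$, with $\kappa>0$ so small that $hb$ is regular. We apply Lemmas \ref{lem:gram} and \ref{lem:proj} to
\[
\tilde G=\begin{pmatrix}H&ch^{-1}\\hb&iD-\delta\end{pmatrix}.
\]

Let $(q,r)(t)=e^{tG}u$, where $u=(q_0,r_0)$. By density we may take $u$ in the domain of $\cD$. Put $r^0(t)=e^{t(iD-\delta)}r_0$. Then $r=r^0+h^{-1}\tilde r$, where $x=(q,\tilde r)$ solves
\[
\dot x=\tilde Gx+(cr^0,0),\qquad x(0)=(q_0,0).
\]
Let $y=px$. By (i) and the exponential decay of $r^0$, we have $\|y(t)\|\le C\|u\|$. By (ii), $\dot y=G'y+p(cr^0,0)$. So $\xi=(y,r^0)$ is a trajectory of a group whose generator is a regular perturbation of $i(\cD\oplus D)$, and $\|\xi(t)\|\le C\|u\|$ for $t\ge0$. Lemma \ref{lem:dil} gives $\xi(t)=\beta e^{t(iD'+\gamma')}\alpha'u$, with $\beta$ regular.

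Let $\cR_1=\Ran\pi$ and $D_1=\pi D\pi$, and set $r_1=\jb{D_1}^{-\kappa}\pi\tilde r$. By \eqref{eq:slave},
\[
\tilde r=\jb{D_1}^\kappa r_1+L_1q+L_2y .
\]
The operator $L_0=i\pi D(1-\pi)$ is regular, because $\pi$ is. Substituting in the equation for $x$, we find the exact system
\begin{align*}
\dot q&=Hq+ch^{-1}\big(\jb{D_1}^\kappa r_1+L_1q\big)+\big[\,ch^{-1}L_2y+cr^0\,\big],\\
\dot r_1&=(iD_1-\delta)r_1+\jb{D_1}^{-\kappa}(\pi hb+L_0L_1)q+\big[\,\jb{D_1}^{-\kappa}L_0L_2y\,\big],
\end{align*}
with initial value $(q_0,0)$. All coefficients other than $H$ and $iD_1-\delta$ are regular of negative order. The terms outside the square brackets define $G_1$. The bracketed terms form a forcing $c''\xi(t)$, and we put $c'=c''\beta$.

Finally,
\[
(q,r)=a(q,r_1)+(0,\,r^0+h^{-1}L_2y),\qquad a(q,r_1):=\big(q,\ h^{-1}(\jb{D_1}^\kappa r_1+L_1q)\big).
\]
The last term of the first identity is $O(\|u\|)$. The operator $a-\Pi$ has negative order and is defined on a Weyl space, so it is compact. Duhamel's formula gives \eqref{eq:reduce}.

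If $c=0$, the first equation is $\dot q=Hq$. The bounded forcing then acts only on $r_1$, whose generator is $iD_1-\delta$. Its contribution is $O(\|u\|)$ and can be omitted.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (exact emergence)}\label{sec:proofmain}

Fix $\gamma_{K+1}^+<\gamma<\gamma'<\gamma''<\gamma_{K+1}^++\epsilon/2$.

\subsection{The two reductions}

Apply Corollary \ref{cor:block} with an exponent smaller than $\gamma$. Lemma \ref{lem:dil} gives $e^{tY}=\beta e^{t(iD+\gamma)}\alpha$, with $\alpha,\beta$ regular. Put
\[
G=\begin{pmatrix}H+k&c_0\beta\\\alpha b_0&iD+\gamma\end{pmatrix}.
\]
If $(q,r)$ is the trajectory of $G$ starting at $(q_0,\alpha r_0)$, then
\[
\beta r(t)=e^{tY}r_0+\int_0^te^{(t-s)Y}b_0q(s)\,ds .
\]
So $(q,\beta r)$ is a trajectory of \eqref{eq:block}, and
\[
e^{tX_F}=(1\oplus\beta)\,e^{tG}\,(1\oplus\alpha)\qquad(t\ge0).
\]

Apply Proposition \ref{prop:reduce} to $G$. The expression in parentheses in \eqref{eq:reduce} is the first component of
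\[
e^{tG_2}\begin{pmatrix}\Pi\\\alpha'\end{pmatrix},\qquad G_2=\begin{pmatrix}G_1&c'\\0&iD'+\gamma'\end{pmatrix}.
\]
The adjoint $G_2^\dagger$ is again of the form \eqref{eq:G}, with Weyl space $\cQ_0\oplus\cR_1$, opposite frequencies, and zero upper right entry. We apply the last assertion of Proposition \ref{prop:reduce} to it, with exponents $\gamma'<\gamma''$, and take adjoints. Altogether we obtain
\[
e^{tX_F}=Ae^{t\hat H}B+O(e^{\gamma''t}),\qquad \hat H=H\oplus(iD_1+\gamma)\oplus(iD_2+\gamma')+\cK,
\]
on a Weyl space $\cQ_0\oplus\cR_1\oplus\cR_2$, with $\cK$ regular of negative order. Modulo compact operators, $A$ is $A_*$ on the first summand and $0$ on the others, and similarly for $B$. This gives \eqref{eq:main} and property 2.

\subsection{Identification of the auxiliary summand}

Divide $\mathbb R$ into intervals of length $\epsilon/2$. By \eqref{eq:twoterm}, such an interval near a large frequency $\omega$ contains at least $C^{-1}\epsilon|\omega|^d$ eigenvalues of $P$ on $\cQ$. It contains at most $C|\omega|^d$ eigenvalues of $D_1\oplus D_2$.

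For $\ell$ large, we can therefore map an eigenbasis of $D_1\oplus D_2$ injectively into an eigenbasis of $P$ on $\cQ^\ell$, preserving the interval with finitely many exceptions and leaving infinitely many vectors unused. The differences of the eigenvalues define a diagonal operator $v$ with $\|v\|\le\epsilon$ and $\re v\le\gamma'-\gamma_{K+1}^+$.

The exceptional vectors, and the finitely many vectors added in $\cQ_0$, are sent to unused basis vectors. This changes $\cK$ by a regular operator of finite rank. The other unused vectors are added as uncoupled modes with $v=0$. The vectors removed from $\cQ(\cF_{[0,K]})$ are put back as uncoupled modes with eigenvalue $\gamma$. We extend $A$ and $B$ by zero. Now $\hat H$ has the form \eqref{eq:Hhat}, and property 1 holds.

\subsection{Multiplicities}

The operator $\hat H$ has compact resolvent. By Laplace transform, $(z-X_F)^{-1}-A(z-\hat H)^{-1}B$ is holomorphic in $\re z>\gamma''$. At a point $z$ of this half-plane, the spectral projectors $\Pi_z$ of $X_F$ and $\hat\Pi_z$ of $\hat H$ therefore satisfy
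\begin{equation}\label{eq:hankel}
X_F^j\Pi_z=A\hat H^j\hat\Pi_zB\qquad(j\ge0).
\end{equation}
In particular $\operatorname{rank}\Pi_z\le\operatorname{rank}\hat\Pi_z$.

Let $u_l$ be unit eigenvectors of $\hat H$, with eigenvalues $z_l\to\infty$ in this half-plane. Since $(P-\im z_l)u_l$ is bounded, $u_l\to0$ weakly, and so $\cK u_l\to0$. The auxiliary block has real part at most $\gamma'<\gamma''$, hence $(1-\Pi)u_l\to0$. By property 2, $\|BAu_l\|\to1$. The same argument applies to $\hat H^\dagger$ and $A^\dagger B^\dagger$.

Thus, for all but finitely many $z$, the operator $A$ kills no eigenvector of $\hat H$ at $z$, and $B^\dagger$ kills no eigenvector of $\hat H^\dagger$ at $\bar z$. A nonzero invariant subspace of $\Ran\hat\Pi_z$ contains an eigenvector. So for such $z$ the map $u\mapsto(A\hat H^ju)_j$ is injective on $\Ran\hat\Pi_z$. Dually, the ranges of the $\hat H^j\hat\Pi_zB$ span this space. The block matrix $(A\hat H^{j+j'}\hat\Pi_zB)_{j,j'}$ then has the rank of $\hat\Pi_z$. By \eqref{eq:hankel} it also has the rank of $\Pi_z$.

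At each of the finitely many remaining points, we redefine $\hat H,A,B$ on $\Ran\hat\Pi_z$. We take a copy of $X_F|_{\Ran\Pi_z}$, together with uncoupled modes of eigenvalue $\gamma$. By \eqref{eq:hankel}, this does not change $Ae^{t\hat H}B$. By regularity, the generalized eigenvectors of $\hat H$ and $\hat H^\dagger$ lie in the domain of every power of $P$. So the change of $\cK$ has finite rank and negative order. This gives property 3. \qed

\section{Proof of Theorem \ref{thm:band} (isolated bands)}

Take $K=k_2$ in Corollary \ref{cor:block}. Modulo compact operators, $e^{X_F}$ is the direct sum of $e^Y$ and the $e^{H_k}$, $k\le K$. By \eqref{eq:egorov}, used for both signs of $t$, the essential spectrum of $e^{H_k}$ lies in $e^{\gamma_k^-}\le|z|\le e^{\gamma_k^+}$. That of $e^Y$ lies in $|z|\le e^{\gamma_{K+1}^+}$.

Computing the Riesz projector modulo compact operators, we see that $\Pi_*$ is the projector on the summands $k_1\le k\le k_2$. Hence
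\[
\Pi_*A_*:\cQ(\cF_{[k_1,k_2]})\to\Ran\Pi_*
\]
is a Fredholm operator. Since $\Pi_*$ commutes with the group, it is regular, and $\partial(\Pi_*A_*)=\Pi_*\partial A_*$ has negative order.

Restrict this operator to $\{|P|>\lambda\}$, where it is injective for large $\lambda$. Its range has a finite dimensional complement made of smooth vectors of the group, since these are dense. Adding this complement, we get a regular isomorphism $J$ onto $\Ran\Pi_*$, with $\partial J$ of negative order. Then $J^{-1}X_FJ=H_{[k_1,k_2]}+J^{-1}\partial J$. \qed

\section{Proof of Theorem \ref{thm:weyl} (Weyl law)}\label{sec:proofweyl}

\subsection{Comparison of counting functions}

Let $L=P+b$ on a Weyl space, with $b$ bounded. Its eigenvalues $\lambda_j$ lie in a horizontal strip. Put $f(s)=e^{-s^2}$, and for $\omega\ge1$ define
\[
N_L(\omega)=\#\{j:0\le\re\lambda_j\le\omega\},\qquad \tilde N_L(\omega)=\frac1{\sqrt\pi}\int_0^\omega\Tr f(L-s)\,ds .
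\]
Functions of $L$ are defined by Cauchy integrals on the lines $\im s=\pm(\|b\|+1)$. Let $\|\cdot\|_\nu$ be the Schatten norm of exponent $\nu=d+2$. Then $\|\jb{P-\omega}^{-1}\|_\nu\le C\omega^{d/\nu}$, so the quantity
\[
\eta_b(\omega)=\omega^{-d/\nu}\|b\jb{P-\omega}^{-1}\|_\nu
\]
is bounded.

\begin{lem}\label{lem:compare}
With constants depending only on $P$ and on a bound for $\|b\|$, we have $\|f(L-\omega)\|_1\le C\omega^d$ and
\[
\|f(L-\omega)-f(P-\omega)\|_1+|\tilde N_L(\omega)-\tilde N_P(\omega)|\le C\omega^d\eta_b(\omega)+C .
\]
Adding a fixed finite rank operator to $b$ changes the left side by $O(1)$.
\end{lem}

\begin{proof}
Let $g(s)=e^{-s^2/\nu}$, so that $f=g^\nu$. The Cauchy formula and the resolvent identity give
\[
\|\jb{P-\omega}g(L-\omega)\|\le C,\qquad\|g(L-\omega)-g(P-\omega)\|_\nu\le C\omega^{d/\nu}\eta_b(\omega).
\]
H\"older's inequality gives the two trace norm bounds. It also gives $\|bf(L_\sigma-\omega)\|_1\le C\omega^d\eta_b(\omega)$, where $L_\sigma=P+\sigma b$ and $0\le\sigma\le1$. The bound on $\tilde N_L-\tilde N_P$ then follows from
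\[
\frac d{d\sigma}\tilde N_{L_\sigma}(\omega)=\frac1{\sqrt\pi}\Tr\big(b\,(f(L_\sigma)-f(L_\sigma-\omega))\big).
\]
For a finite rank perturbation, the resolvent identity and the last formula give bounds independent of $\omega$.
\end{proof}

By Weyl's inequality, $\sum_j|f(\lambda_j-\omega)|\le C\omega^d$. So $L$ has $O(\omega^d)$ eigenvalues in a unit window, and likewise at negative frequencies. By Lidskii's theorem,
\begin{equation}\label{eq:unsmooth}
\tilde N_L(\omega)-N_L(\omega)=\sum_j\Psi(\lambda_j-\omega)+O(1),\qquad\Psi(\lambda)=\frac1{\sqrt\pi}\int_\lambda^{+\infty}f-\one_{\{\re\lambda\le0\}} .
\end{equation}
The function $\Psi$ has Gaussian decay in horizontal strips, so the sum is $O(\omega^d)$. Therefore $N_L=N_P+O(\omega^d)$. Apply this to $L=-i(H_{[k_1,k_2]}+\cK)$ from Theorem \ref{thm:band}. Together with \eqref{eq:twoterm}, it proves \eqref{eq:weyl}.

\subsection{Bands of rank one}

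Now the symbol $V$ in \eqref{eq:Hk} is a scalar function. Let $\bar V$ be its mean on $M\times\{+\}$. Since $eX$ preserves the metric, $\re\bar V=\check\gamma$. For $\tau\ge1$ put
\[
V_\tau=\frac1\tau\int_0^\tau V\circ\phi^t\,dt=V+Xw_\tau,\qquad w_\tau=\int_0^\tau\Big(1-\frac t\tau\Big)V\circ\phi^t\,dt .
\]
Consider $L=-i(H_{[k_1,k_2]}+\cK-\bar V)$, whose eigenvalues are $\lambda_j=-i(z_j-\bar V)$. By \eqref{eq:calculus}, conjugation by $\exp\Op(w_\tau)$ turns $L$ into $P-i\Op(V_\tau-\bar V)$ plus a compact operator. Hence $L$ is similar to
\[
L^{(\tau)}=P+b_\tau+(\text{finite rank}),\qquad\|b_\tau+i\Op(V_\tau-\bar V)\|\le1/\tau .
\]
The norms $\|b_\tau\|$ are bounded uniformly in $\tau$.

We estimate $\eta_{b_\tau}(\omega)$ by splitting the spectrum of $P$ at $|P-\omega|=l$. The outer part contributes $O(l^{-1/\nu})$. On the inner part, we bound the Schatten norm by the operator norm and the Hilbert--Schmidt norm, and use \eqref{eq:local}. This gives
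\[
\limsup_{\omega\to\infty}\eta_{b_\tau}(\omega)^\nu\le C\Big(l^{-1}+\tau^{-1}+l\,\|V_\tau-\bar V\|^2_{L^2(M\times\{+\})}\Big).
\]
The flow is ergodic, so the right side tends to $0$ when $\tau\to\infty$ and then $l\to\infty$. The traces do not depend on $\tau$. So Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:small}
\tilde N_L(\omega)-\tilde N_P(\omega)=o(\omega^d),\qquad\Tr f(L-\omega)-\Tr f(P-\omega)=o(\omega^d).
\end{equation}

Since $\|f(P-\omega)\|\le1$, Weyl's inequality for partial sums also gives
\[
\sum_j\big(|f(\lambda_j-\omega)|-1\big)_+\le\|f(L^{(\tau)}-\omega)-f(P-\omega)\|_1
\]
for every $\tau$. The left side is therefore $o(\omega^d)$. Now $|f(\lambda)|=e^{(\im\lambda)^2-(\re\lambda)^2}$. Hence, for each $\delta>0$, only $o(\omega^d)$ eigenvalues satisfy $|\im\lambda_j|\ge\delta$ and $|\re\lambda_j-\omega|\le\delta/2$.

Let $\mu$ be a vague limit point of the measures $\omega^{-d}\sum_j\delta_{\lambda_j-\omega}$. By what precedes, $\mu$ is carried by $\mathbb R$, and it gives uniformly bounded mass to unit intervals. By \eqref{eq:small} and \eqref{eq:local}, $\mu*f$ is the constant $\sqrt\pi\,(2\pi)^{-d-1}\mathrm{Vol}(M)$. Since $\hat f$ has no zero, $\mu$ is $(2\pi)^{-d-1}\mathrm{Vol}(M)$ times Lebesgue measure. This proves the vague convergence.

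On $\mathbb R\setminus\{0\}$ the function $\Psi$ is odd. So the sum in \eqref{eq:unsmooth} is $o(\omega^d)$, both for $L$ and for $P$. With \eqref{eq:small}, we get $N_L=N_P+o(\omega^d)$. Finally $N(\omega)=N_L(\omega-\im\bar V)+O(1)$, and \eqref{eq:twoterm} gives the two-term formula. \qed

\end{document}
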